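\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{Learning spatiotemporal chaos with local reservoir systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves an embedding theorem of Takens type for spatially extended systems in which the number of measurements does not depend on the size of the system. In a finite or infinite lattice of coupled Lipschitz maps, at any coupling strength, the state of a node is almost surely determined by generic scalar readings in a fixed space-time window, provided that no state is repeated in that window. The reconstruction is stable, and it is differentiable when the dynamics is smooth. The same holds on every network whose backward cones grow at an exponential rate below $q/(q-1)$, where $q$ is the dimension of a node, and this threshold is sharp. For lattice flows and parabolic equations on unbounded domains, under a mild separation condition, a window of radius $n$ gives an error at most $\exp(-cn/\log n)$. As a consequence, arrays of linear reservoirs learn to forecast coupled networks with reservoir dimensions and training lengths that are independent of the number of nodes.
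\end{abstract}

\section{Introduction}

Delay embeddings and reservoir computers both recover a hidden state from the history of a measured signal. By Takens' Theorem \cite{takens}, $2q+1$ consecutive generic readings embed a system of dimension $q$. About half as many suffice if a null set of states may be discarded. We begin with a special case of that result \cite{bgs}, since it is the form that we shall extend.

\begin{theorem}[Bara\'nski, Gutman, and \'Spiewak]
\label{bgs theorem}
Let $\phi$ be an injective Lipschitz map of a compact set $X\subset\mathbb R^D$ into itself and let $\mu$ be a Borel probability measure on $X$ that gives no mass to periodic points. If $k>\dim_H X$ then, for a prevalent Lipschitz observation $\omega$, the delay map $(\omega,\omega\circ\phi,\ldots,\omega\circ\phi^{k-1})$ is injective on a set of full measure.
\end{theorem}

Grigoryeva, Hart, and Ortega \cite{gho} showed that, for systems with finitely many periodic orbits, the delay line in Takens' Theorem can be replaced by a randomly drawn and suitably rescaled linear reservoir. Nonlinear reservoirs are studied in \cite{hhd,hart} (see \cite{jalan} for a review), fractal attractors in \cite{syc}, and finite-dimensional attractors of infinite-dimensional systems in \cite{robinson}.

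All these theorems ask for more coordinates than the dimension of the set that is reconstructed. Some of the most striking experiments that they are meant to explain concern spatiotemporal chaos. There the dimension grows in proportion to the volume \cite{ce1}, and on an unbounded domain it is infinite. In practice the difficulty is avoided by working locally. Delay vectors are formed from a small patch of sensors \cite{orstavik,parlitz}, or each patch is given its own reservoir of fixed size \cite{pathak,zimmermann}.

When the sensors see the full state, the locality of the equations justifies this practice. When each sensor sees one scalar, the practice presupposes a local version of Takens' Theorem. Such a statement is far from evident, because a patch is an open system that is driven through its boundary by unobserved variables. The embedding theorems for forced systems \cite{stark} treat the forcing as known, and we know of no earlier result that settles the question.

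{\it The main result of this paper is that local reconstruction is exact. In a lattice of coupled maps of any size, the state of a node is almost surely a function of generic scalar readings in a finite backward cone. The depth of that cone depends only on the dimension of one node and on the geometry of the lattice.}

For example, in a chain of planar maps with nearest-neighbour coupling, $196$ readings determine the state of a node, whatever the length of the chain and the strength of the coupling. The word {\it generic} refers to prevalence in $C^r$ \cite{hsy}. The words {\it almost surely} refer to any probability measure on trajectories under which different space-time sites carry different states. No hyperbolicity, invertibility, or finite-dimensional attractor is assumed. We also show that the exceptional trajectories cannot be dispensed with.

Several ingredients have antecedents. Covering the competing states and bounding the probability of each is the method of \cite{syc,hk}. Fixing one trajectory while its competitor varies is the idea behind Theorem \ref{bgs theorem}. The comparison of an interior with its boundary underlies the Garden of Eden theorems \cite{gromov} and the embedding theorems of mean dimension theory \cite{glt}. The latter apply to actions of $\mathbb Z^d$ on infinite-dimensional spaces, but they use continuous observations of the entire configuration and infinitely many readings. The new step here is to make that comparison on the set where two trajectories differ, at a depth and a resolution that are chosen for each competitor.

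Section \ref{definitions} fixes the setting. Section \ref{local} proves the local embedding theorem (Theorem \ref{main}) and Section \ref{critical} shows that its growth threshold is sharp (Theorem \ref{sharp}). Section \ref{flows} treats interactions of infinite range, which include those of parabolic equations (Theorem \ref{quasilocal}). Section \ref{reservoirs} derives the learning guarantee for parallel linear reservoirs (Theorem \ref{learning}).

\section{Definitions and preliminary discussion}
\label{definitions}

All finite-dimensional norms are maximum norms. The state space of one node is a compact subset $M$ of a closed cube $Q\subset\mathbb R^D$. We assume that there are $q\ge1$ and $C_0$ such that
\begin{equation}
\label{covering}
\text{an $\varepsilon$-separated subset of $M$ in a ball of radius $\rho\ge\varepsilon$ has at most $C_0(\rho/\varepsilon)^q$ points.}
\end{equation}
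Compact $q$-dimensional submanifolds and cubes in $\mathbb R^q$ have this property.

\paragraph{Networks and cones.}
A {\it network} consists of a finite or countable set $I$ of nodes, finite non-empty sets $\mathcal N(i)\subset I$, and rules $g_i:M^{\mathcal N(i)}\to M$ with a common Lipschitz constant $L\ge1$. A {\it site} is a pair $z=(i,t)\in I\times\mathbb Z$, and its {\it inputs} are the sites $(j,t-1)$ with $j\in\mathcal N(i)$. A {\it trajectory} is a family of states $x_z\in M$ such that
\begin{equation}
\label{rule}
x_{(i,t)}=g_i\left((x_{(j,t-1)})_{j\in\mathcal N(i)}\right).
\end{equation}
Put $W_0(z)=\{z\}$ and obtain $W_{k+1}(z)$ by adding to $W_k(z)$ the inputs of all its sites. We call $W_k(z)$ the {\it cone} of depth $k$, and we let $m_k$ be an upper bound for $|W_k(z)|$ that is valid for all $z$. On $\mathbb Z^d$, and on every discrete torus of dimension $d$, with inputs at distance at most $R$, we may take
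\begin{equation}
\label{lattice cones}
m_k=(k+1)(2Rk+1)^d.
\end{equation}
A {\it solution on} $W_k(z)$ is an element of $M^{W_k(z)}$ that obeys \eqref{rule} on $W_{k-1}(z)$. Its values on the bottom layer $W_k(z)\setminus W_{k-1}(z)$ are arbitrary.

Given an observation $\omega:Q\to\mathbb R$, the {\it readings} of $x$ and $x'$ are $y_z=\omega(x_z)$ and $y'_z=\omega(x'_z)$. We write $\|y'-y\|_W=\max_{w\in W}|y'_w-y_w|$.

\paragraph{Random observations.}
Fix an integer $r\ge2$ and an arbitrary $\omega_0\in C^r(Q,\mathbb R)$. Let $\psi_0$ be a smooth function that equals one on $[0,1]^D$ and is supported in $[-1,2]^D$, and put $\psi_e(p)=p_e\psi_0(p)$ for $1\le e\le D$. Throughout the paper
\begin{equation}
\label{probe}
\omega(p)=\omega_0(p)+\sum_{\nu\ge0}2^{-(r+1)\nu}\sum_{v\in\mathbb Z^D}\sum_{e=0}^D\xi_{\nu,v,e}\,\psi_e(2^\nu p-v),
\end{equation}
where the coefficients $\xi_{\nu,v,e}$ are independent and uniform on $[-1,1]$. The terms of level $\nu$ have total $C^r$ norm $O(2^{-\nu})$. Hence the law of $\omega-\omega_0$ is compactly supported in $C^r(Q,\mathbb R)$, and a deterministic constant $H\ge1$ bounds both $|\omega|$ and its Lipschitz constant. A Borel set of observations that has probability one for every $\omega_0$ is, by definition, prevalent \cite{hsy}. In particular it is dense.

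\begin{lemma}
\label{small ball}
There is a constant $C_1$ with the following property. Let $0<s\le1$ and let $(p_a,p'_a)$ be finitely many pairs of points of $M$ such that points from different pairs are at least $s$ apart. Then, for all $\tau>0$,
\[
\mathbb P\left(|\omega(p_a)-\omega(p'_a)|\le\tau\text{ for all }a\right)\le\prod_a\min\left\{1,\frac{C_1s^{-(r+1)}\tau}{|p_a-p'_a|}\right\}.
\]
\end{lemma}

\noindent\textbf{Proof.\ \ } Discard the pairs with $p_a=p'_a$. Let $\nu$ be the least integer with $2^{1-\nu}<s$, so that $2^{-\nu}\ge s/4$. For a given pair choose $v$ with $P:=2^\nu p_a-v\in[0,1]^D$ and put $P'=2^\nu p'_a-v$. If $P'\notin[-1,2]^D$ then $\psi_0(P)-\psi_0(P')=1$. Otherwise the identity
\[
P_e-P'_e=\left[\psi_e(P)-\psi_e(P')\right]-P'_e\left[\psi_0(P)-\psi_0(P')\right]
\]
shows that one of $\psi_0,\ldots,\psi_D$ has an increment of at least $|P-P'|/3$.

In both cases some function in the series \eqref{probe}, including its weight $2^{-(r+1)\nu}$, has an increment of at least $C_1^{-1}s^{r+1}|p_a-p'_a|$ on the pair. Its support lies within $2^{1-\nu}<s$ of $p_a$, so it vanishes on all the other pairs. Select one such function for each pair and condition on the coefficients of all the functions that were not selected. The differences $\omega(p_a)-\omega(p'_a)$ become independent, and each is uniform on an interval of length at least $2C_1^{-1}s^{r+1}|p_a-p'_a|$. \quad $\blacksquare$

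\section{Local embeddings for networks}
\label{local}

In what follows $q/(q-1)$ is read as $\infty$ when $q=1$.

\begin{theorem}[Local embedding]
\label{main}
Let $0<\beta\le1/2$ and $k\ge1$ satisfy
\begin{equation}
\label{growth}
\left(\frac k\beta+2\right)m_k<\left(\frac q{q-1}\right)^k.
\end{equation}
Let $z$ be a site and let $x$ be a solution on $W=W_k(z)$.
\begin{description}
\item[(i)] There are $\gamma,\varepsilon_*>0$, depending only on $M,\omega_0,r,L,\beta,k,m_k$, with the following property. If $0<\varepsilon\le\varepsilon_*$ and the states of $x$ are pairwise at least $\varepsilon^\gamma$ apart then, with probability at least $1-\varepsilon^\gamma$, every solution $x'$ on $W$ satisfies
\[
\|y'-y\|_W\le\varepsilon\quad\Longrightarrow\quad|x'_z-x_z|\le\varepsilon^{1-\beta}.
\]
\item[(ii)] If the states of $x$ are pairwise distinct then, for almost every $\omega$, there is a constant $C(x,\omega)$ such that every solution $x'$ on $W$ satisfies
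\[
|x'_z-x_z|\le C(x,\omega)\,\|y'-y\|_W^{1-\beta}.
\]
In particular, the readings on $W$ determine $x_z$.
\item[(iii)] Suppose that $\beta\le1/4$, that $M$ is a closed $C^2$ submanifold, that the rules are $C^2$, and that $x$ is a solution on $W_{2k}(z)$ with pairwise distinct states. Then, for almost every $\omega$, there is a linear map $\Gamma:\mathbb R^W\to\mathbb R^D$ such that every solution $x'$ on $W_{2k}(z)$ satisfies
\[
x'_z-x_z=\Gamma\left((y'-y)|_W\right)+O\left(\|y'-y\|_{W_{2k}(z)}^{3/2}\right).
\]
\end{description}
\end{theorem}

Suppose now that $x$ is a random trajectory, independent of $\omega$, whose states at distinct sites are almost surely different. By Fubini's Theorem, for almost every $\omega$, part {\bf (ii)} holds for almost every $x$ at all sites simultaneously. Define a readout $h_z$ by choosing a solution on $W_k(z)$ whose readings are closest to the data and returning its state at $z$. Then
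\[
x_z=h_z\left(y|_{W_k(z)}\right)\quad\text{at every site,}
\]
and errors of size $\varepsilon$ in the readings cause errors $O(\varepsilon^{1-\beta})$ in the states. By \eqref{rule}, the next reading of each node is also a local function of past readings. For a translation-invariant rule, a single readout serves every node of $\mathbb Z^d$ and of every torus of side greater than $2Rk$.

\paragraph{About the hypotheses of the theorem.}
Condition \eqref{growth} holds for some $k$ whenever $\liminf m_k^{1/k}<q/(q-1)$. On lattices, \eqref{lattice cones} shows that $k=O(qd\log(2qdR))$ suffices for $\beta=1/4$. For $q=2$, $d=R=1$, and $\beta=1/2$, one can take $k=13$ and $m_k=196$. Grouping the nodes into blocks makes the density of sensors as low as desired, each sensor then reading a function of its block.

The requirement of distinct states replaces the condition on periodic points in Theorem \ref{bgs theorem}. The identity dynamics shows that some such requirement is needed. It is easily checked when $M$ is a closed connected analytic manifold, the rules are analytic, and the states on the bottom layer have a bounded joint density. The squared Euclidean distance between $x_u$ and $x_w$ is then an analytic function of those states. Unless it vanishes identically, the standard sublevel estimate for analytic functions gives $C_2,\alpha>0$ with
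\begin{equation}
\label{nonconcentration}
\mathbb P\left(|x_u-x_w|\le s\right)\le C_2s^\alpha\quad\text{for all }s>0.
\end{equation}
This applies to analytic volume-preserving lattice maps with their invariant product measure, at any coupling strength.

The exceptional trajectories cannot be removed. Let $I=\mathbb Z$, $M=[-1,1]^3$, and $x_{(i,t)}=(a_{i+t},c_{i+t},b_i)$, so that two coordinates are shifted and the third is at rest. Let $\omega(a,c,b)$ be any continuous function within $1/4$ of $ab$. For each $c$ there is an $a(c)$ with $\omega(a(c),c,1)=\omega(a(c),c,-1)$. Choose distinct $c_n$, distinct $b_i$ with $b_0=1$, and $a_n=a(c_n)$. All the states of this trajectory are different, and yet replacing $b_0$ by $-1$ changes no reading at any site.

\paragraph{Relation with Takens' Theorem.}
For a single node, $m_k=k+1$, and part {\bf (ii)} is an almost sure delay embedding theorem with $O(q\log(2q))$ delays. On a lattice, a deep cone has many more readings than its bottom layer has unknowns, but that count does not prove the theorem. The bottom layer is in general not recoverable. Moreover, a competitor that differs from $x$ only along a thin set satisfies nearly all the equations $y'_w=y_w$ trivially. We therefore count only the sites where the competitor differs from $x$. Their number cannot grow rapidly at every depth, so at some depth the equations outnumber the unknowns.

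\paragraph{Proof of the Theorem.}
We first prove an estimate that will be used again in Section \ref{flows}. Let $\{z\}=W_0\subset W_1\subset\cdots\subset W_k$ be any finite sets of sites. We say that $\mathcal X\subset M^{W_k}$ is {\it $(L,\varepsilon)$-determined} if, for all $x,x'\in\mathcal X$, $1\le j\le k$, and $u\in W_{j-1}$,
\begin{equation}
\label{determined}
|x_u-x'_u|\le L\max\left\{|x_w-x'_w|\ :\ w\in W_j,\ w\text{ is earlier than }u\right\}+\varepsilon.
\end{equation}

\begin{proposition}
\label{core}
Let $1<b<q/(q-1)$. There are $c>0$ and $K_0$, depending only on $b,L,M,\omega_0,r$, with the following property. Let $0<\varepsilon<1$, let $\mathcal X$ be compact and $(L,\varepsilon)$-determined, put $m=|W_k|$, and let $K\ge K_0$ satisfy
\begin{equation}
\label{parameters}
m\left(2+\log_K(1/\varepsilon)\right)\le b^k,\qquad\max\{k,m\}\le K^c,\qquad K^{k+1}\varepsilon\le1.
\end{equation}
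Let $x\in\mathcal X$ have states that are pairwise at least $K^{-c}$ apart. Then, with probability at least $1-K^{-c}$, every $x'\in\mathcal X$ with $\|y'-y\|_{W_k}\le\varepsilon$ satisfies $|x'_z-x_z|\le K^k\varepsilon$.
\end{proposition}

\noindent\textbf{Proof.\ \ } The failure event is the projection of a $\sigma$-compact set, so it is Borel, jointly in $x$ and the coefficients $\xi$. Put
\[
\eta=\frac12\left(\frac qb-q+1\right)\in\left(0,\frac12\right),\qquad c=\frac\eta{5r+7},\qquad s=K^{-5c}.
\]
The letter $C$ denotes constants that depend only on $b,L,M,\omega_0,r$, and $K_0\ge\operatorname{diam}M$ is taken large in terms of them.

\medskip
\noindent{\bf Step 1. Separating the readings.} Let $E$ be the event that the readings of $x$ are pairwise at least $s$ apart. Lemma \ref{small ball}, applied to one pair at a time, gives
\[
\mathbb P(E^c)\le C_1m^2sK^c\le C_1K^{-2c}.
\]

\medskip
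\noindent{\bf Step 2. Choosing a depth and a resolution.} Let $\varepsilon_j=K^{k-j}\varepsilon$ for $0\le j\le k$. For $x'\in\mathcal X$ and $w\in W_j$, let $n^j_w$ be the least integer $n\ge0$ with $|x'_w-x_w|\le K^n\varepsilon_j$. We call $(n^j_w)_{w\in W_j}$ the {\it profile} of $x'$ at depth $j$, and we put $S_j=\sum_{w\in W_j}n^j_w$. Since $\varepsilon_{j-1}=K\varepsilon_j$,
\begin{equation}
\label{profile}
S_{j-1}=\sum_{w\in W_{j-1}}(n^j_w-1)_+,\qquad\sum_{w\in W_j\setminus W_{j-1}}n^j_w\le S_j-S_{j-1}.
\end{equation}
Suppose that $|x'_z-x_z|>K^k\varepsilon$. Then $S_0\ge1$, whereas $S_k<m(2+\log_K(1/\varepsilon))\le b^k$. Hence there is a $j\in\{1,\ldots,k\}$ with
\begin{equation}
\label{slow}
1\le S_j\le b\,S_{j-1}.
\end{equation}
By \eqref{profile}, this is a property of the profile at depth $j$. In the next two steps we fix $j$ and one profile $(n_w)$ that has this property. A site is {\it active} if $n_w\ge1$.

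\medskip
\noindent{\bf Step 3. The probability of one code.} Fix a maximal $\varepsilon_j$-separated subset of $M$, which we call the net. Each $x'\in\mathcal X$ with the given profile receives a {\it code} $\tilde x\in M^{W_j}$. At an inactive site we put $\tilde x_w=x_w$. At an active site we let $\tilde x_w$ be a net point nearest to $x'_w$. Thus $|\tilde x_w-x'_w|\le\varepsilon_j$ on all of $W_j$. The set of codes is finite and does not depend on $\omega$.

Suppose that $E$ occurs and that $\|y'-y\|_{W_k}\le\varepsilon$. Then, for all $w\in W_j$,
\begin{equation}
\label{code event}
|\omega(\tilde x_w)-\omega(x_w)|\le(H+1)\varepsilon_j,
\end{equation}
and the right side is at most $(H+1)/K\le s/4$. It follows that the values of $\omega$ at points from two different pairs $(x_w,\tilde x_w)$ differ by at least $s/2$. Such points are therefore at least $s/(2H)$ apart. This last property of the code does not involve $\omega$, and we need only consider the codes that have it. For each of them, Lemma \ref{small ball} bounds the probability of \eqref{code event} by
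\begin{equation}
\label{weight}
\prod_{w\text{ active}}\frac{K_1\varepsilon_j}{\max\{|\tilde x_w-x_w|,\varepsilon_j\}},\qquad K_1=Cs^{-(r+1)}\ge1.
\end{equation}

\medskip
\noindent{\bf Step 4. Summing over the codes.} List first the sites of $W_j\setminus W_{j-1}$, and then those of $W_{j-1}$ in order of increasing time. We sum \eqref{weight} one site at a time, with the code fixed at the preceding sites. An inactive site contributes the factor one.

Let $w\in W_j\setminus W_{j-1}$ be active. Then $|\tilde x_w-x_w|\le2K^{n_w}\varepsilon_j$. By \eqref{covering}, at most $C2^{lq}$ net points lie within $2^l\varepsilon_j$ of $x_w$. Summing over at most $n_w\log_2K+3$ dyadic shells, we find that the contribution of $w$ is at most
\[
CK_1(n_w\log_2K+3)K^{(q-1)n_w}\le(CK_1\log K)^{n_w}K^{(q-1)n_w}.
\]

Let $w\in W_{j-1}$ be active. Every site of $W_j$ that is earlier than $w$ precedes it in the list. Two elements of $\mathcal X$ whose codes agree at the preceding sites are within $2\varepsilon_j$ of each other there. By \eqref{determined}, they are within $(2L+1)\varepsilon_j$ at $w$. Hence, by \eqref{covering}, $\tilde x_w$ has at most $C$ possible values. For each of them,
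\[
\max\{|\tilde x_w-x_w|,\varepsilon_j\}\ge\tfrac12|x'_w-x_w|>\tfrac12K^{n_w-1}\varepsilon_j,
\]
so the contribution of $w$ is at most $CK_1K^{-(n_w-1)}$.

Multiplying these bounds and using \eqref{profile} and \eqref{slow}, we see that the sum of \eqref{weight} over all codes with the given profile is at most
\[
(CK_1\log K)^{S_j}K^{(q-1)(S_j-S_{j-1})-S_{j-1}}\le(CK_1\log K)^{S_j}K^{-2\eta S_j}.
\]
There are at most $m^S$ profiles with $S_j=S$, and
\[
CmK_1\log K\le CK^{(5r+6)c}\log K\le K^\eta.
\]
Summing over the profiles and over $j$, and adding the bound in Step 1, the probability of failure is at most
\[
C_1K^{-2c}+k\sum_{S\ge1}K^{-\eta S}\le C_1K^{-2c}+2K^{c-\eta}\le K^{-c}.\quad\blacktriangledown
\]

\medskip
We now prove the three parts of the theorem.

\medskip
\noindent{\bf (i)} The solutions on $W$ form a compact set that is $(L,\varepsilon)$-determined for every $\varepsilon$, with $W_j=W_j(z)$. Define $b$ by $b^k=(k/\beta+2)m_k$ and put $K=\varepsilon^{-\beta/k}$. Then $1<b<q/(q-1)$ by \eqref{growth}, and \eqref{parameters} holds for small $\varepsilon$ because $\beta(k+1)/k\le1$. Since $K^k\varepsilon=\varepsilon^{1-\beta}$, Proposition \ref{core} gives the claim with $\gamma=c\beta/k$.

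\medskip
\noindent{\bf (ii)} Part {\bf (i)} applies with $\varepsilon=2^{-n}$ for all large $n$. By the Borel--Cantelli Lemma, its conclusion almost surely holds for all large $n$. This gives the inequality when $\|y'-y\|_W$ is small or zero. The remaining cases follow from the boundedness of $M$.

\medskip
\noindent{\bf (iii)} The solutions on $W$ are parametrized by their values $v$ on the bottom layer. Let $G(v)$ be the vector of readings on $W$, let $F(v)$ be the state at $z$, and let $v_0$ correspond to $x$. Both $G$ and $F$ are $C^2$. Take an $\omega$ for which {\bf (ii)} holds at $z$ and at every site of the bottom layer. The cones of these sites lie in $W_{2k}(z)$.

Let $v(\lambda)$ be a $C^2$ curve through $v_0$ that is tangent to $\ker DG(v_0)$. Then $G(v(\lambda))-G(v_0)=O(\lambda^2)$, and {\bf (ii)} gives $F(v(\lambda))-F(v_0)=O(|\lambda|^{3/2})$. Thus $\ker DG(v_0)\subset\ker DF(v_0)$, so $DF(v_0)=\Gamma\,DG(v_0)$ for some linear map $\Gamma$. Consequently
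\[
F(v)-F(v_0)=\Gamma\left(G(v)-G(v_0)\right)+O(|v-v_0|^2).
\]
If $v$ comes from a solution $x'$ on $W_{2k}(z)$, then {\bf (ii)} on the bottom layer gives $|v-v_0|=O(\|y'-y\|_{W_{2k}(z)}^{3/4})$. This completes the proof. \quad $\blacksquare$

\section{The critical growth rate}
\label{critical}

The constant $q/(q-1)$ has a simple meaning. A sensor reveals one of the $q$ coordinates of its node. If each layer of a cone is $q/(q-1)$ times as large as the next one, its hidden coordinates are numerous enough to supply all the coordinates of the next layer.

\begin{theorem}
\label{sharp}
Let $q\ge2$ be an integer and $M=[0,1]^q$. There are a network with linear rules, two inputs per node, and $m_k\le C(q/(q-1))^k$, and a stationary random trajectory whose states at distinct sites are almost surely different, with the following property. For almost every $\omega$, no state $x_z$ is almost surely equal to a measurable function of finitely many readings taken no later than $z$. Moreover, every finite family of readings has a joint density.
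\end{theorem}

\noindent\textbf{Proof.\ \ } Let $I=\{0,1,2,\ldots\}$ and write states as $(x^0,\ldots,x^{q-1})$. Enumerate the coordinates with positive superscript by
\[
h_{(q-1)i+e}(t)=x^e_{(i,t)},\qquad1\le e\le q-1,
\]
and define the rule by
\[
x^e_{(i,t+1)}=h_{qi+e+1}(t),\qquad0\le e\le q-1.
\]
In each formula the index of $h$ runs once through the positive integers. Node $i$ has the two inputs $\lfloor qi/(q-1)\rfloor$ and $\lfloor qi/(q-1)\rfloor+1$. The inputs of an interval of $n$ nodes form an interval of at most $qn/(q-1)+2$ nodes, which gives the bound on $m_k$.

The rule only copies coordinates. As time advances, a copied value moves to strictly smaller indices of $h$ until it reaches a coordinate with superscript zero, after which it is discarded. We therefore obtain a stationary trajectory by taking the variables $\zeta_z:=x^0_z$ independent and uniform on $[0,1]$. Every other coordinate of $x_z$ equals $\zeta_w$ for a site $w$ later than $z$, and different coordinates at the same time correspond to different $w$. Thus each $x_z$ is uniform on $M$, and the states are almost surely distinct.

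For each $p\in M$, the partial derivative $\partial_0\omega(p)$ with respect to $x^0$ has a non-atomic law, by \eqref{probe}. Hence, for almost every $\omega$, it is non-zero at almost every $p$. Fix such an $\omega$ and a finite set $F$ of sites. When the sites are ordered by time, the matrix $(\partial y_u/\partial\zeta_w)_{u,w\in F}$ is triangular with diagonal entries $\partial_0\omega(x_u)$. Its determinant is almost surely non-zero. Conditioning on the remaining variables and changing variables, we conclude that $(y_u)_{u\in F}$ has a density.

Finally, suppose that no site of $F$ is later than $z$, and write $x^1_z=\zeta_w$ with $w$ later than $z$. The same argument shows that $((y_u)_{u\in F},\zeta_w)$ has a density. This vector is therefore not concentrated on the graph of a measurable function. \quad $\blacksquare$

\section{Lattice flows and parabolic equations}
\label{flows}

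A system in continuous time has no finite backward cones, but distant sites have exponentially little influence. We call a family $\mathcal X\subset M^{\mathbb Z^d\times\mathbb Z}$ {\it quasi-local} if there are $L\ge1$ and $a>0$ such that, for all $x,x'\in\mathcal X$, all sites $(i,t)$, and all integers $R\ge1$,
\begin{equation}
\label{ql}
|x_{(i,t)}-x'_{(i,t)}|\le L\max_{|i'-i|\le R,\ t-R\le t'<t}|x_{(i',t')}-x'_{(i',t')}|+Le^{-aR}.
\end{equation}
Let $\Omega_n=\{(i,t):|i|\le n,\ -n\le t\le0\}$ and let $z=(0,0)$.

\begin{theorem}
\label{quasilocal}
Let $\mathcal X$ be quasi-local. There are $c_1,c_2>0$ and $n_0$, depending only on $M,\omega_0,r,d,L,a$, with the following property. Let $n\ge n_0$ and put
\[
\varepsilon_n=\exp(-c_1n/\log n),\qquad s_n=\exp(-c_2n/\log^2n).
\]
Let $x\in\mathcal X$ have states on $\Omega_n$ that are pairwise at least $s_n$ apart. Then, with probability at least $1-s_n$, every $x'\in\mathcal X$ satisfies
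\[
\|y'-y\|_{\Omega_n}\le\varepsilon_n\quad\Longrightarrow\quad|x'_z-x_z|\le\varepsilon_n^{1/2}.
\]
\end{theorem}

\noindent\textbf{Proof.\ \ } Inequality \eqref{ql} passes to the closure in the product topology, so we may assume that $\mathcal X$ is compact. Put
\[
b=1+\frac1q,\qquad\kappa=\frac{d+2}{\log b},\qquad k=\lceil\kappa\log n\rceil,\qquad R=\lfloor n/k\rfloor,\qquad W_j=\Omega_{jR}.
\]
Take $c_1=a/(2\kappa)$. For large $n$ we have $Le^{-aR}\le\varepsilon_n$, so the restriction of $\mathcal X$ to $W_k\subset\Omega_n$ is $(L,\varepsilon_n)$-determined.

Let $K=\varepsilon_n^{-1/(2k)}$, so that $\log K\ge c_1n/(4\kappa\log^2n)$. Since $m\le(2n+1)^{d+1}$ and $b^k\ge n^{d+2}$, the inequality $m(2+2k)\le b^k$ holds for large $n$, as do the other two conditions in \eqref{parameters}. Choose $c_2=cc_1/(4\kappa)$, so that $K^{-c}\le s_n$. Proposition \ref{core} applies, and $K^k\varepsilon_n=\varepsilon_n^{1/2}$. \quad $\blacksquare$

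\paragraph{About the hypotheses of the theorem.}
The separation condition is mild, since $\Omega_n$ has polynomially many sites while $s_n$ is almost exponentially small. Suppose that a random element of $\mathcal X$, independent of $\omega$, satisfies \eqref{nonconcentration} uniformly over pairs of distinct sites. By the Borel--Cantelli Lemma, the conclusion then holds almost surely for all large $n$. In particular, the past readings determine the state exactly.

Consider a lattice differential equation with finite-range coupling and a uniformly Lipschitz vector field. Its solutions with values in a fixed cube, sampled at a fixed time step, form a quasi-local family. This is Gronwall's inequality in the norm $\sup_{i'}e^{-|i'-i|}|x_{i'}|$.

Partial differential equations are covered as well. Consider
\begin{equation}
\label{pde}
\partial_tu=P(\partial)u+F_0(u)+\sum_{l=1}^d\partial_lF_l(u),\qquad u:\mathbb R^d\times\mathbb R\to\mathbb R^p,
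\end{equation}
where $P(\partial)$ is a constant-coefficient operator of order $2\mu$ that is parabolic in the sense of Petrovskii, and the maps $F_l$ are $C^1$. Reaction--diffusion systems and the complex Ginzburg--Landau, Swift--Hohenberg, and Kuramoto--Sivashinsky equations have this form. The next statement is a version of the determining nodes property \cite{foias,ce2}. It is proved in the Appendices.

\begin{proposition}
\label{nodes}
Fix $U,\tau>0$ and consider all continuous mild solutions of \eqref{pde} with $|u|\le U$. There is an $h_0>0$ such that, if $h\le h_0$ and $\ell$ is a positive integer multiple of $h$, the arrays
\[
x_{(i,t)}=\left(u(\mathbf r,t\tau)\ :\ \mathbf r\in h\mathbb Z^d\cap(\ell i+[0,\ell)^d)\right)
\]
form a quasi-local family, with $M=[-U,U]^q$ and $q=p(\ell/h)^d$.
\end{proposition}

With $\ell=h$, Theorem \ref{quasilocal} concerns point sensors that read one scalar function of the $p$ fields. With $\ell$ large, it concerns an arbitrarily sparse array of sensors, each of which reads one scalar function of its cell. Spatially periodic solutions are included, with constants that do not depend on the period, for windows that fit inside one period. The bound $U$ and the separation of the states are hypotheses here. We do not verify them for the natural measure of any particular equation.

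\section{Parallel linear reservoirs}
\label{reservoirs}

We return to networks and attach to each node $j$ a copy of the linear reservoir studied in \cite{gho}:
\[
\mathbf s_j(t)=A\mathbf s_j(t-1)+\mathbf C\,y_{(j,t)},\qquad\text{that is,}\qquad\mathbf s_j(t)=\sum_{l\ge0}A^l\mathbf C\,y_{(j,t-l)}.
\]
Here $A$ is a real $N\times N$ matrix with spectral radius at most $\varrho<1$. We assume that $(A,\mathbf C)$ is {\it reachable}, that is, $\mathbf C,A\mathbf C,\ldots,A^{N-1}\mathbf C$ are linearly independent. This holds almost surely for independent non-atomic entries \cite[Proposition 4.4]{gho}, and it is preserved by rescaling. No relation between $\varrho$ and the dynamics is required.

Let $k$ satisfy \eqref{growth}. Lemma \ref{memory} in the Appendices provides a linear map $\Lambda:\mathbb R^N\to\mathbb R^{k+1}$, depending only on $(A,\mathbf C)$ and $k$, that approximately extracts the last $k+1$ readings from a reservoir state. Fix a node $i$, let $J$ be the set of nodes that occur in $W_{k+1}((i,1))$, and put $\mathbf v(t)=(\Lambda\mathbf s_j(t))_{j\in J}$.

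The readout is learned by the method of analogues \cite{lorenz}, applied locally. Given a record of length $T$, choose $t_*\in\{-T,\ldots,-1\}$ to minimize $|\mathbf v(t)-\mathbf v(0)|$, and forecast $y_{(i,1)}$ by $y_{(i,t_*+1)}$. This procedure uses no knowledge of the rules, the observation function, or the hidden states.

\begin{theorem}[Learning with parallel reservoirs]
\label{learning}
Let $x$ be a random trajectory that is stationary in time and independent of $\omega$. Suppose that \eqref{nonconcentration} holds for all distinct sites of $W_{k+1}((i,1))$. Then, for all $T\ge1$ and $N>k$,
\[
\mathbb E\left|y_{(i,t_*+1)}-y_{(i,1)}\right|\le C\left(T^{-\gamma'}+e^{-\gamma'N}\right).
\]
The expectation is over $x$ and $\omega$. The constants $C,\gamma'>0$ depend only on $M,\omega_0,r,L,\beta,k,m_k,m_{k+1},C_2,\alpha,\varrho$, and not on the number of nodes. If $A$ is nilpotent, the term $e^{-\gamma'N}$ can be omitted.
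\end{theorem}

\noindent\textbf{Proof.\ \ } Let $Y(t)$ be the vector of readings $y_{(j,t-l)}$ with $j\in J$ and $0\le l\le k$. It has at most $n=(k+1)m_{k+1}$ entries, all in $[-H,H]$. By Lemma \ref{memory}, $|\mathbf v(t)-Y(t)|\le e_N$, where $e_N$ is exponentially small in $N$ and vanishes in the nilpotent case.

Put $\delta=T^{-1/(n+1)}$ and partition the range of $Y$ into at most $C\delta^{-n}$ cubes of side $\delta$. Fix $\omega$ and one cube $Z$. The events
\[
\{Y(t)\in Z\ \text{ and }\ Y(t-1),\ldots,Y(t-T)\notin Z\},\qquad0\le t\le T,
\]
are disjoint, and by stationarity they are equally likely. Each has probability at most $1/T$. Hence, except with probability $C\delta^{-n}/T=C\delta$, some $t\in\{-T,\ldots,-1\}$ satisfies $|Y(t)-Y(0)|\le\delta$. In that case
\[
|Y(t_*)-Y(0)|\le\varepsilon:=\delta+4e_N.
\]

We may assume that $\varepsilon\le\varepsilon_*$. The shifted trajectory $x'_{(j,t)}=x_{(j,t+t_*)}$ is a solution on the cone $W_k((j,0))$ of each $j\in\mathcal N(i)$, and its readings there are within $\varepsilon$ of those of $x$. Part {\bf (i)} of Theorem \ref{main} holds for all competitors at once, so the dependence of $t_*$ on the data is harmless. Together with \eqref{nonconcentration}, it shows that
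\[
|x'_{(j,0)}-x_{(j,0)}|\le\varepsilon^{1-\beta}\quad\text{for all }j\in\mathcal N(i),
\]
except with an additional probability $C(\varepsilon^\gamma+\varepsilon^{\alpha\gamma})$. By \eqref{rule}, the forecast error is then at most $HL\varepsilon^{1-\beta}$. It is always at most $2H$, and the claim follows. \quad $\blacksquare$

\medskip
Neither mixing nor ergodicity was used. The exponent $\gamma'$ that the proof produces is small, and we have not tried to optimize it. The theorem concerns one-step forecasts. The long-time stability of the trained array in closed loop is not addressed here.

\section{Appendices}

\subsection{The memory of a linear reservoir}

\begin{lemma}
\label{memory}
Let $(A,\mathbf C)$ be reachable, of dimension $N>k$ and spectral radius at most $\varrho<1$. Put $\theta=(1+2\varrho)/(2+\varrho)<1$. There is a linear map $\Lambda:\mathbb R^N\to\mathbb R^{k+1}$ such that, for every bounded sequence $y$,
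\[
\Big|\Lambda\sum_{l\ge0}A^l\mathbf C\,y_{-l}-(y_0,\ldots,y_{-k})\Big|\le C_\varrho N2^k\theta^N\|y\|_\infty.
\]
The error is zero if $A$ is nilpotent.
\end{lemma}

\noindent\textbf{Proof.\ \ } Let $\chi(\zeta)=\det(\zeta\mathbb I-A)$ and $\chi^*(\zeta)=\det(\mathbb I-\zeta A)$. By reachability, the transfer functions $\mathbf a^\top(\mathbb I-\zeta A)^{-1}\mathbf C$, with $\mathbf a\in\mathbb R^N$, are exactly the quotients $\pi/\chi^*$ in which $\pi$ is a real polynomial of degree less than $N$.

The function $B=\chi/\chi^*=\sum_nB_n\zeta^n$ is a Blaschke product with $N$ zeros of modulus at most $\varrho$. On the unit circle, $|B|=1$ and $|B'|\le N(1+\varrho)/(1-\varrho)$. Hence $\sum_n|B_n|\le C_\varrho N$, by the Cauchy--Schwarz inequality and Parseval's identity. On $|\zeta|=1/2$ we have $|B|\le\theta^N$, so $|B_n|\le2^n\theta^N$.

For $0\le l\le k$ put $E_l(\zeta)=B(\zeta)\sum_{n\le l}B_n\zeta^{l-n}$. Since $\chi^*(\zeta)=\chi(\zeta)B(1/\zeta)$, the polynomial $\chi^*(\zeta)(\zeta^l-E_l(\zeta))$ equals $\chi(\zeta)\sum_{n>l}B_n\zeta^{l-n}$ for large $|\zeta|$. Its degree is therefore less than $N$. Thus $\zeta^l-E_l$ is the transfer function of some $\mathbf a_l$, which we take as the $l$th row of $\Lambda$. The error is at most $\|y\|_\infty$ times the sum of the moduli of the coefficients of $E_l$, and that sum is at most $C_\varrho N2^{k+1}\theta^N$. If $A$ is nilpotent, then $B=\zeta^N$ and $E_l=0$. \quad $\blacksquare$

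\subsection{Proof of Proposition \ref{nodes}}

Let $G$ be the fundamental matrix of $\partial_t-P(\partial)$. For $0<t\le\tau$ and multi-indices $|\sigma|\le2$, the classical pointwise bounds \cite[Chapter 1]{eidelman} read
\[
|\partial^\sigma G(\mathbf r,t)|\le Ct^{-(d+|\sigma|)/2\mu}\exp\left(-c\,(|\mathbf r|t^{-1/2\mu})^{2\mu/(2\mu-1)}\right).
\]
They imply $\int|\partial^\sigma G(\mathbf r,t)|e^{|\mathbf r|}d\mathbf r\le Ct^{-|\sigma|/2\mu}$. Interpolating between consecutive orders, for $|\sigma|\le1$ and $|\mathbf e|\le1$,
\begin{equation}
\label{holder kernel}
\int|\partial^\sigma G(\mathbf r+\mathbf e,t)-\partial^\sigma G(\mathbf r,t)|e^{|\mathbf r|}d\mathbf r\le C|\mathbf e|^{1/2}t^{-3/4}.
\end{equation}

Fix a cell $i$ and put $\|w\|=\sup_{\mathbf r}e^{-|\mathbf r-\ell i|}|w(\mathbf r)|$. Let $\|w\|_h$ be the same supremum over $h\mathbb Z^d$. Let $w=u-u'$ be the difference of two solutions bounded by $U$. The maps $F_l$ are Lipschitz on $[-U,U]^p$. Duhamel's formula and the singular Gronwall inequality \cite[Section 7.1]{henry} therefore give
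\[
\|w(t+s)\|\le C\|w(t)\|\quad\text{for }0\le s\le\tau.
\]
Using Duhamel's formula again, together with \eqref{holder kernel}, we obtain
\[
\|w(\cdot+\mathbf e,t+\tau)-w(\cdot,t+\tau)\|\le C|\mathbf e|^{1/2}\|w(t)\|.
\]
These constants do not depend on $i$, $\ell$, or $h$. Every point is within $h$ of the grid. Hence, if $h_0\le1$ is small enough,
\[
\|w(t+\tau)\|\le3\|w(t+\tau)\|_h+e^{-1}\|w(t)\|.
\]
Since $\|w\|\le2U$ at all times, this inequality can be iterated into the past. Combining the result with $\|w(t\tau)\|\le C\|w((t-1)\tau)\|$ yields
\[
|x_{(i,t)}-x'_{(i,t)}|\le e^\ell\|w(t\tau)\|\le Ce^\ell\sum_{j\ge1}e^{-j}\|w((t-j)\tau)\|_h.
\]
The terms with $j>R$ contribute $O(e^{-R})$. Grid points in cells at distance greater than $R$ from $i$ contribute $O(e^{-\ell R})$. The rest is bounded by a constant times the maximum in \eqref{ql}. This proves \eqref{ql} with $a=\min\{1,\ell\}$. \quad $\blacksquare$

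\end{document}
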